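\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\tb}{\tilde\beta}

\title{On the high energy asymptotics of classical relativistic\\
scattering in an electromagnetic field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We study the scattering of a classical relativistic particle governed by
\[
\dot p=-\nabla V(X)+\frac1c B(X)\dot X,\qquad
p=\frac{\dot X}{\sqrt{1-|\dot X|^2/c^2}},\qquad X(t)\in\R^d,\tag{$*$}
\]
where the static field $(V,B)$ is of short range. Jollivet found the high
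energy asymptotics of both components of the scattering map for $(*)$, with
error estimates, and deduced that the scattering map determines $(V,B)$. We
give a short proof of his theorem. Conservation of energy expresses the
scattering data exactly as integrals along the trajectory. A continuity
argument keeps the trajectory close to a straight line, and the mean value
theorem then gives the asymptotics. Our error bounds are explicit. They hold
on the whole range of speeds of the original theorem and imply the original
bounds with the same constants.

\section{Introduction}

\subsection{The equation of motion}

Let $d\ge2$ and let $c>0$ be the speed of light. A particle of unit mass and
unit charge in a static electromagnetic field moves according to the
Newton--Einstein equation
\begin{equation}\label{eq}
\dot p=F(X,\dot X),\qquad p=\frac{\dot X}{\sqrt{1-|\dot X|^2/c^2}},\qquad
F(q,u)=-\nabla V(q)+\frac1cB(q)u .
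\end{equation}
Here $V\in C^2(\R^d,\R)$, and $B=(B_{i,k})$ is a $C^1$ function on $\R^d$ whose
values are real antisymmetric $d\times d$ matrices. We assume that, for some
$\alpha>1$ and positive constants $\beta_0,\beta_1,\beta_2$,
\begin{equation}\label{decay}
\begin{aligned}
|\pa^jV(q)|&\le\beta_{|j|}(1+|q|)^{-\alpha-|j|},&&|j|\le2,\\
|\pa^jB_{i,k}(q)|&\le2\beta_{|j|+1}(1+|q|)^{-\alpha-1-|j|},&&|j|\le1,
\end{aligned}
\end{equation}
and we put $\tb=\max(\beta_1,\beta_2)$. Each of the two sets of hypotheses of
\cite{Jo2}, numbered (1.2) and (4.11) there, implies \eqref{decay} with the same
constants. The factor $2$ is there to cover
$B_{i,k}=\pa_iA_k-\pa_kA_i$.

Write $\gamma=\sqrt{1+|p|^2/c^2}$, so that $p=\gamma\dot X$. Since $B$ is
antisymmetric, $c^2\dot\gamma=\dot X\cdot\dot p=-\dot X\cdot\nabla V(X)$. Hence
the energy
\begin{equation}\label{energy}
E=c^2\gamma+V(X)
\end{equation}
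is constant along every solution.

\subsection{Scattering solutions and scattering data}

For $x_-,v_-\in\R^d$ with $0<|v_-|<c$, there is exactly one solution
$X:\R\to\R^d$ of \eqref{eq} such that
\begin{equation}\label{in}
X(t)=x_-+tv_-+y_-(t),\qquad |y_-(t)|+|\dot y_-(t)|\to0\quad(t\to-\infty).
\end{equation}
This fact, due to Yajima \cite{Y}, is needed to define the scattering map. For
completeness it is proved in Subsection \ref{incoming}.

We write $(v_-,x_-)\in\mathcal D(S)$ if this solution also satisfies
\begin{equation}\label{out}
X(t)=x_++tv_++y_+(t),\qquad |y_+(t)|+|\dot y_+(t)|\to0\quad(t\to+\infty)
\end{equation}
for some $x_+,v_+$ with $0<|v_+|<c$. The scattering map is
$S(v_-,x_-)=(v_+,x_+)$, and its deviation from the identity is described by
\[
a_{sc}(v_-,x_-)=v_+-v_-,\qquad b_{sc}(v_-,x_-)=x_+-x_- .
\]

\subsection{X-ray transform}

Oriented lines of $\R^d$ are parametrized by
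$T\Sp^{d-1}=\{(\theta,x):|\theta|=1,\ \theta\cdot x=0\}$. The X-ray transform of a
function $\phi$ is $P\phi(\theta,x)=\int_\R\phi(x+\sigma\theta)\,d\sigma$.
For $0<s\le c$ and $(\theta,x)\in T\Sp^{d-1}$ we set
\begin{align}
w_1(s,\theta,x)&=\int_\R F(x+\sigma\theta,s\theta)\,d\sigma,\label{w1}\\
w_2(s,\theta,x)&=\int_{-\infty}^0\int_{-\infty}^\tau F(x+\sigma\theta,s\theta)\,d\sigma\,d\tau
-\int_0^{+\infty}\!\!\int_\tau^{+\infty}F(x+\sigma\theta,s\theta)\,d\sigma\,d\tau\notag\\
&\quad+\frac{s^2}{c^2}PV(\theta,x)\theta\notag\\
&=\int_\R\Big(\frac{s^2}{c^2}V(x+\sigma\theta)\theta-\sigma F(x+\sigma\theta,s\theta)\Big)d\sigma .
\label{w2}
\end{align}
The last equality is Fubini's theorem.

\subsection{Main results}

Throughout, $\ep=\ep(s)=\sqrt{1-s^2/c^2}$. Our aim is to give a simple proof of
the following theorem, which is Theorem 1.1 of \cite{Jo2}.

\begin{theorem}[Jollivet]\label{main}
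Assume \eqref{decay}. Let $(\theta,x)\in T\Sp^{d-1}$, and let $0<r\le1$,
$r<c/\sqrt2$. Then
\begin{equation}\label{limits}
\lim_{s\uparrow c}\frac s\ep\,a_{sc}(s\theta,x)=w_1(c,\theta,x),\qquad
\lim_{s\uparrow c}\frac{s^2}\ep\,b_{sc}(s\theta,x)=w_2(c,\theta,x),
\end{equation}
and
\begin{align}
\Big|\frac s\ep\,a_{sc}(s\theta,x)-w_1(s,\theta,x)\Big|
&\le\frac{C_1}{\sqrt{1+\frac{s^2}{4(c^2-s^2)}}}&&\text{for }s_1<s<c,\label{maina}\\
\Big|\frac1\ep\,b_{sc}(s\theta,x)-\frac1{s^2}w_2(s,\theta,x)\Big|
&\le C_2\sqrt{1-\frac{s^2}{c^2}}&&\text{for }s_2<s<c.\label{mainb}
\end{align}
Here $s_1,s_2,C_1,C_2$ are the constants of \cite[Subsection 4.3]{Jo2}, recalled
in Subsection \ref{constants}. In both ranges $(s\theta,x)\in\mathcal D(S)$.
\end{theorem}

We obtain it from Theorem \ref{small} in Section \ref{sec:small}, whose bounds
are smaller and involve neither $r$ nor $\beta_0$.

The application of \eqref{limits} to inverse scattering rests on the following
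uniqueness statements from Propositions 1.1 and 1.2 of \cite{Jo2}.

\begin{proposition}[Jollivet]\label{inverse}
Consider fields $(V,B)$ satisfying \eqref{decay} and the closure condition
$\pa_iB_{k,l}+\pa_kB_{l,i}+\pa_lB_{i,k}=0$.

{\rm(i)} The function $w_1(c,\cdot,\cdot)$ determines $V$ and $B$.

{\rm(ii)} The function $w_2(c,\cdot,\cdot)$ does not determine $V$. It determines
$B$ if $d\ge3$, and does not if $d=2$.
\end{proposition}

In particular, $a_{sc}$ at high energies determines the electromagnetic field.

\subsection{Historical remarks}

The direct scattering problem was treated by Simon \cite{S} for the Newton
equation and by Yajima \cite{Y} for its relativistic version. Gerver and
Nadirashvili \cite{GN} considered an inverse problem of mechanics at high
energies in a bounded domain. The link between classical scattering data at high
energies and the X-ray transform was established by Novikov \cite{No} in the
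nonrelativistic case. Jollivet carried Novikov's method over to \eqref{eq}: for
$B\equiv0$ in \cite{Jo1}, for short range fields in \cite{Jo2}, and for long range
fields in \cite{Jo4}.

The proofs in \cite{Jo1,Jo2,Jo4}, which are the only ones known to us, share
one scheme. The deflection is a fixed point of an integral operator containing
the nonlinear map $p\mapsto p/\sqrt{1+|p|^2/c^2}$. This operator is shown to be a
contraction on a space of curves defined for all times, and the fixed point is
compared with the first iterate. That iterate is still nonlinear in the field,
and a further expansion (Theorem 3.2 in \cite{Jo1} and \cite{Jo2}) is needed to
extract the term $PV(\theta,x)\theta$.

We use conservation of energy to remove the nonlinear map at the outset. The term
$PV(\theta,x)\theta$ is then visible in the equation itself, and only one
trajectory has to be estimated. The ingredients are classical. The relation
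between velocity, momentum and energy is in \cite[\S9]{LL}, and \eqref{energy} is
used for inverse problems at fixed energy in \cite{Jo3}. Continuity arguments are
standard for differential equations. The lower bound \eqref{geom} and the
splitting \eqref{split} have counterparts in \cite{No,Jo1,Jo2}. Our contribution
is to base the proof on the identity \eqref{key} and the resulting exact formulas
\eqref{exact}. No estimate from the papers above is used.

\subsection{Structure of the paper}

Section \ref{sec:id} derives the equation for the deflection and states an a
priori bound (Lemma \ref{tube}). Section \ref{sec:small} states the formulas and
estimates for the scattering data (Theorem \ref{small}). Section \ref{sec:proofs}
proves these two results and Theorem \ref{main}. Section \ref{sec:inv}, which is
independent of Sections \ref{sec:id}--\ref{sec:proofs}, proves Proposition
\ref{inverse}.

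\section{An energy identity}\label{sec:id}

Fix $(\theta,x)\in T\Sp^{d-1}$ and $0<s<c$. Let $X$ be the solution of \eqref{eq},
\eqref{in} with $(v_-,x_-)=(s\theta,x)$. Letting $t\to-\infty$ in \eqref{energy}
gives $c^2\gamma+V(X)=c^2/\ep$. Multiplying this equality by $\ep\dot X/c^2$, we
get
\begin{equation}\label{vel}
\dot X=\ep p+\frac\ep{c^2}V(X)\dot X .
\end{equation}
We take $\sigma=st$ as the variable and define
\[
y(\sigma)=X(t)-x-\sigma\theta,\qquad
f(\sigma)=F(X(t),\dot X(t)),\qquad
g(\sigma)=\frac s{c^2}V(X(t))\dot X(t).
\]
Then $\dot X=s(\theta+y')$. Integrating $\dot p=F$ from $-\infty$ gives
$\ep p=s\theta+\frac\ep s\int_{-\infty}^\sigma f$; the integral converges by
\eqref{decay} and \eqref{in}. Thus \eqref{vel} reads
\begin{equation}\label{key}
y'(\sigma)=\frac\ep{s^2}\Big(\int_{-\infty}^\sigma f(\tau)\,d\tau+g(\sigma)\Big),
\qquad y(-\infty)=0 .
\end{equation}
This identity is exact, and its right-hand side is linear in $f$ and $g$.

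Put
\begin{equation}\label{defs}
M=3\cdot2^{\alpha+2}d^{3/2}\tb,\qquad R=1+|x|,\qquad \omega(\sigma)=R+|\sigma|,\qquad
\delta=\delta(s)=\frac{3M\ep}{(\alpha-1)s^2R^\alpha}.
\end{equation}
Note that $\delta(s)$ decreases to $0$ as $s$ increases to $c$.

\begin{lemma}\label{tube}
Assume \eqref{decay} and $\delta<1/5$. Then $|y(\sigma)|\le\delta\omega(\sigma)$ and
$|y'(\sigma)|\le\delta$ for all $\sigma\in\R$.
\end{lemma}

\section{Small angle scattering}\label{sec:small}

By Lemma \ref{tube}, the angle between $\dot X(t)$ and $\theta$ never exceeds
$\arcsin\delta$ when $\delta<1/5$. In this regime the scattering data are as
follows.

\begin{theorem}\label{small}
Assume \eqref{decay} and $\delta<1/5$. Then $(s\theta,x)\in\mathcal D(S)$,
\begin{equation}\label{exact}
\frac s\ep\,a_{sc}(s\theta,x)=\int_\R f(\sigma)\,d\sigma,\qquad
\frac{s^2}\ep\,b_{sc}(s\theta,x)=\int_\R\big(g(\sigma)-\sigma f(\sigma)\big)\,d\sigma,
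\end{equation}
and
\begin{align}
\Big|\frac s\ep\,a_{sc}(s\theta,x)-w_1(s,\theta,x)\Big|
&\le\frac{12M^2\ep}{\alpha(\alpha-1)s^2R^{2\alpha}},\label{esta}\\
\Big|\frac{s^2}\ep\,b_{sc}(s\theta,x)-w_2(s,\theta,x)\Big|
&\le\frac{24M^2\ep}{(\alpha-1)^2s^2R^{2\alpha-1}}.\label{estb}
\end{align}
\end{theorem}

\begin{remark}
The condition $\delta<1/5$ also holds at any fixed speed once $|x|$ is large or
$\tb$ is small, so the theorem covers these two regimes as well. The closure
condition on $B$ is not needed.
\end{remark}

\section{Proofs of Lemma \ref{tube} and Theorems \ref{small} and \ref{main}}
\label{sec:proofs}

\subsection{Inequalities for the field}

Let $K=3d^{3/2}\tb$ and $|u|\le c$. Bounding operator norms by Hilbert--Schmidt
norms, we see from \eqref{decay} that $|\nabla V(q)|$, $\|B(q)\|$ and $|F(q,u)|$ are
at most $K(1+|q|)^{-\alpha-1}$, and that $\|\pa_qF(q,u)\|\le K(1+|q|)^{-\alpha-2}$.
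Integrating $\nabla V$ along the ray from $q$ to infinity gives
$|V(q)|\le K\alpha^{-1}(1+|q|)^{-\alpha}$.

Let $Q_\sigma$ be the closed ball with centre $x+\sigma\theta$ and radius
$\omega(\sigma)/5$. Since $x\perp\theta$, we have
$|x+\sigma\theta|\ge(|x|+|\sigma|)/\sqrt2$, and so
\begin{equation}\label{geom}
1+|q|\ge\Big(\frac1{\sqrt2}-\frac15\Big)\omega(\sigma)\ge\frac{\omega(\sigma)}2
\qquad\text{for }q\in Q_\sigma .
\end{equation}
As $M=2^{\alpha+2}K$, it follows that for $q\in Q_\sigma$ and $|u|\le c$, with
$\omega=\omega(\sigma)$,
\begin{equation}\label{field}
|V|\le\frac M\alpha\,\omega^{-\alpha},\qquad
|\nabla V|,\ \|B\|,\ |F|\le M\omega^{-\alpha-1},\qquad
\|\pa_qF\|\le M\omega^{-\alpha-2}.
\end{equation}
Both $s$ and $|\dot X|$ are less than $c$. Therefore
\begin{equation}\label{fg}
|f(\sigma)|\le M\omega^{-\alpha-1},\qquad |g(\sigma)|\le\frac M\alpha\,\omega^{-\alpha}
\qquad\text{whenever }|y(\sigma)|\le\omega/5 .
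\end{equation}
We shall also use, for $k>0$,
\begin{equation}\label{int}
\int_{-\infty}^\sigma\omega^{-k-1}=\frac{\omega(\sigma)^{-k}}k\quad(\sigma\le0),\qquad
\int_\R\omega^{-k-1}=\frac2{kR^k}.
\end{equation}

\subsection{Proof of Lemma \ref{tube}}

Let $T$ be the supremum of the numbers $T'$ such that $|y|\le\omega/5$ on
$(-\infty,T']$. Since $y(-\infty)=0$, we have $T>-\infty$. For $\sigma<T$,
formulas \eqref{key}, \eqref{fg} and \eqref{int} give
\[
|y'(\sigma)|\le\frac{3M\ep}{\alpha s^2R^\alpha}\le\delta,
\qquad\text{and}\qquad
|y'(\sigma)|\le\frac{2M\ep}{\alpha s^2}\,\omega(\sigma)^{-\alpha}\quad\text{if }\sigma\le0 .
\]
Integrating the second bound from $-\infty$, we get
\[
|y(\sigma)|\le\frac{2M\ep}{\alpha(\alpha-1)s^2R^{\alpha-1}}\le\delta R
\qquad\text{if }\sigma\le0,\ \sigma<T.
\]
The first bound then gives $|y(\sigma)|\le\delta R+\delta\sigma$ if $0\le\sigma<T$.
So $|y|\le\delta\omega$ on $(-\infty,T)$. If $T$ were finite, then, as $\delta<1/5$,
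the inequality $|y|<\omega/5$ would hold at $T$ and slightly beyond it. This
contradicts the definition of $T$. Hence $T=+\infty$.\qed

\subsection{Proof of Theorem \ref{small}}

By Lemma \ref{tube}, the bounds \eqref{fg} hold for all $\sigma$. Since $\alpha>1$,
the functions $f$, $\sigma f$ and $g$ are integrable on $\R$. Integrating \eqref{key}
gives $\frac{s^2}\ep y(\sigma)=\int_{-\infty}^\sigma((\sigma-\tau)f(\tau)+g(\tau))\,d\tau$,
that is,
\begin{equation}\label{split}
\frac{s^2}\ep\,y(\sigma)=\sigma\int_\R f\,d\tau+\int_\R(g-\tau f)\,d\tau
+\int_\sigma^{+\infty}\big((\tau-\sigma)f-g\big)\,d\tau .
\end{equation}
The last term and its derivative $g(\sigma)-\int_\sigma^{+\infty}f$ tend to $0$ as
$\sigma\to+\infty$. Since $\sigma=st$, this is \eqref{out}, with $a_{sc}$ and $b_{sc}$
given by \eqref{exact}. Moreover $V(X(t))\to0$ as $t\to+\infty$ by \eqref{field}, so
$|v_+|=s$ by conservation of energy. Thus $(s\theta,x)\in\mathcal D(S)$.

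Now let $q=x+\sigma\theta$, $f_0(\sigma)=F(q,s\theta)$ and
$g_0(\sigma)=\frac{s^2}{c^2}V(q)\theta$. By \eqref{w1} and \eqref{w2},
$w_1=\int_\R f_0$ and $w_2=\int_\R(g_0-\sigma f_0)$. From $X=q+y$ and
$\dot X=s\theta+sy'$ we obtain
\begin{align*}
f-f_0&=\big[F(q+y,\dot X)-F(q,\dot X)\big]+\frac sc\,B(q)y',\\
g-g_0&=\frac s{c^2}\big[V(q+y)-V(q)\big]\dot X+\frac{s^2}{c^2}\,V(q)y'.
\end{align*}
The segment from $q$ to $q+y$ lies in $Q_\sigma$. So the mean value theorem,
\eqref{field} and Lemma \ref{tube} give
\[
|f-f_0|\le2M\delta\,\omega^{-\alpha-1},\qquad |g-g_0|\le2M\delta\,\omega^{-\alpha}.
\]
By \eqref{int} and the inequality $|\sigma|\le\omega$,
\[
\int_\R|f-f_0|\le\frac{4M\delta}{\alpha R^\alpha},\qquad
\int_\R\big(|g-g_0|+|\sigma|\,|f-f_0|\big)\le\frac{8M\delta}{(\alpha-1)R^{\alpha-1}} .
\]
In view of \eqref{exact} and the definition of $\delta$, these are \eqref{esta} and
\eqref{estb}.\qed

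\subsection{The constants $s_1$, $s_2$, $C_1$, $C_2$ and the proof of Theorem
\ref{main}}\label{constants}

The limits \eqref{limits} follow from \eqref{esta} and \eqref{estb}, because
$\delta(s)\to0$ and $\ep(s)\to0$ as $s\uparrow c$, while $w_1$ and $w_2$ are polynomials
in $s$. It remains to compare constants. Put
\[
\kappa(s)=\frac s{\sqrt2}-r,\qquad R_0=1+\frac{|x|}{\sqrt2},\qquad
\eta(s)=\Big(1+\frac{s^2}{4(c^2-s^2)}\Big)^{-1/2}.
\]
In \cite{Jo2}, the number $z\in(\sqrt2r,c)$ is defined as the root of
\begin{equation}\label{z}
\eta(z)\,\frac{3\cdot2^{2\alpha+9}d^3\tb(1+\tb)(1+1/c)^3(\kappa(z)+1)^3}
{r(\alpha-1)\kappa(z)^4R_0^{\alpha-1}}=1 .
\end{equation}
The thresholds there are $s_1=\max(z,z_1)$ and $s_2=\max(z,z_1,z_2)$, where
$z_1,z_2<c$ are the roots of two other equations. We only use that
$s_1,s_2\in[z,c)$. The remaining constants are
\begin{align*}
C_1&=\frac{2^{2\alpha+9}d^3\tb^2\,c(1+1/c)^2(\kappa(c)+1)^2}
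{\alpha(\alpha-1)\kappa(s_1)^4R_0^{2\alpha-1}},\\
C_2&=C+\frac{2^{3\alpha+17}d^{9/2}\tb^2(1+\tb)(1+1/c)^4(\kappa(c)+1)^3}
{(\alpha-1)^2\kappa(s_2)^6R_0^{2\alpha-2}},
\end{align*}
where $C\ge0$ is a constant from \cite[Theorem 3.2]{Jo2}. Our proof works even with
$C=0$.

We have $\ep\le\eta$, $1\le R_0\le R$, and $0<\kappa(s')\le s/\sqrt2$ for
$z\le s'\le s$. Since $r\le1$ and $(\kappa+1)^3\ge\kappa^2$, equation \eqref{z} gives
\[
1\ge\frac{2^7M\ep(z)}{(\alpha-1)z^2R^\alpha}=\frac{2^7}3\,\delta(z).
\]
As $\delta$ is decreasing, Theorem \ref{small} applies for every $s\in[z,c)$.

Next, $M^2=9\cdot2^{2\alpha+4}d^3\tb^2$, $c(1+1/c)^2\ge4$, and
$\kappa(c)+1\ge\max(1,\kappa(s_i))$ for $i=1,2$. Hence, for $s>s_1$ and for $s>s_2$
respectively,
\begin{align*}
C_1&\ge\frac{2^{2\alpha+12}d^3\tb^2}{\alpha(\alpha-1)s^2R^{2\alpha}}
\ge\frac{12M^2}{\alpha(\alpha-1)s^2R^{2\alpha}},\\
C_2&\ge\frac{2^{2\alpha+17}d^3\tb^2}{(\alpha-1)^2s^4R^{2\alpha-1}}
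\ge\frac{24M^2}{(\alpha-1)^2s^4R^{2\alpha-1}}.
\end{align*}
So \eqref{esta} implies \eqref{maina}, and \eqref{estb} divided by $s^2$ implies
\eqref{mainb}. Theorem \ref{main} is proved.\qed

\subsection{Incoming solutions}\label{incoming}

We recall the standard proof that \eqref{eq}, \eqref{in} has a unique solution
(compare \cite{S,Y}). It is local at $t=-\infty$ and valid at every speed, and none
of its estimates is used above.

Equation \eqref{eq} is equivalent to $\ddot X=G(X,\dot X)$, where
\[
G(q,u)=\sqrt{1-|u|^2/c^2}\,\Big(F(q,u)-\frac{u\cdot F(q,u)}{c^2}\,u\Big).
\]
Fix $0<\rho<c-|v_-|$. The function $G$ and its first derivatives are
$O(|q|^{-\alpha-1})$, uniformly for $|u-v_-|\le\rho$. For $T<0$, consider the ball of
functions $h\in C^1((-\infty,T],\R^d)$ with $\|h\|=\sup(|h|+|\dot h|)\le\rho$, and on it
the map
\[
\Phi h(t)=\int_{-\infty}^t(t-\tau)\,G\big(x_-+\tau v_-+h(\tau),\,v_-+\dot h(\tau)\big)\,d\tau .
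\]
As $T\to-\infty$, both $\sup_h\|\Phi h\|$ and the Lipschitz constant of $\Phi$ are
$O(|T|^{1-\alpha})$. So for all large $|T|$ the map $\Phi$ has a unique fixed point in
the ball, and this gives a solution of \eqref{eq}, \eqref{in} on $(-\infty,T]$.
Conversely, for any solution of \eqref{eq}, \eqref{in}, the function $y_-$ is such a
fixed point once $|T|$ is large. Finally, the system $\dot X=p/\gamma$,
$\dot p=F(X,p/\gamma)$ has a bounded $C^1$ right-hand side, so the solution extends
uniquely to $\R$.

\section{Proof of Proposition \ref{inverse}}\label{sec:inv}

The arguments are essentially those of \cite[Section 5]{Jo2}, in condensed form. We
take $s=c$. We use the Fourier slice theorem \cite{Na}: if $\phi\in L^1(\R^n)$, then the
Fourier transform of $P\phi(\theta,\cdot)$ on $\theta^\perp$ is the restriction of
$\hat\phi$ to $\theta^\perp$. In particular, $P$ is injective on $L^1(\R^2)$.

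\medskip
(i) We have $w_1=-P(\nabla V)+m$, where $m=(PB)\theta$. The first term is even in
$\theta$ and the second is odd, so $w_1$ determines both. If $\theta$ lies in the
coordinate plane with indices $i\ne k$, then $PB_{i,k}=\theta_km_i-\theta_im_k$. Thus the
integrals of $\nabla V$ and $B_{i,k}$ are known over all lines of every plane parallel
to that coordinate plane. Both functions are integrable on such planes, since
$\alpha+1>2$, so both are determined. As $V$ vanishes at infinity, $V$ is determined
too.

\medskip
(ii) By \eqref{w2},
\begin{equation}\label{w2split}
w_2=\int_\R\big(V\theta+\sigma\nabla V\big)(x+\sigma\theta)\,d\sigma
-\int_\R\sigma B(x+\sigma\theta)\theta\,d\sigma .
\end{equation}
For $V=e^{-|q|^2}$ the first integral vanishes: its component along $\theta$ by
integration by parts, and its other components because the integrand is odd in
$\sigma$. For $d=2$ and the vector potential $A=(-q_2,q_1)e^{-|q|^2}$, the field
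$B_{1,2}=2(1-|q|^2)e^{-|q|^2}$ is radial, so the second integrand is odd in $\sigma$.
This proves the two negative statements.

Let $d\ge3$. The first integral in \eqref{w2split} is odd in $\theta$ and the second is
even. By linearity, it suffices to show that $B=0$ if the second one vanishes on
$T\Sp^{d-1}$. Differentiate it with respect to $x$ in directions $e,e'\perp\theta$. By the
closure condition and integration by parts, with all integrands evaluated at
$x+\sigma\theta$,
\[
0=\int_\R\sigma\big[\pa_e(e'\cdot B\theta)-\pa_{e'}(e\cdot B\theta)\big]\,d\sigma
=-\int_\R\sigma\,\pa_\theta(e\cdot Be')\,d\sigma=\int_\R e\cdot Be'\,d\sigma .
\]
On any three-dimensional affine subspace, define a vector field $H$ by
$e\cdot Be'=H\cdot(e\times e')$ for $e,e'$ parallel to the subspace. Then
$\operatorname{div}H=0$ by the closure condition, and $\theta\cdot PH(\theta,\cdot)=0$ for
every direction $\theta$ of the subspace. Each derivative $\pa_lH$ inherits these two
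properties, the first in the sense of distributions, and lies in $L^1(\R^3)$ since
$\alpha+2>3$. So $\widehat{\pa_lH}(\xi)$ is orthogonal to $\xi$ and to every
$\theta\perp\xi$. Hence $\pa_lH=0$, and $H=0$ because $H$ vanishes at infinity. The
subspace was arbitrary, so $B=0$.\qed

\begin{thebibliography}{Jo4}

\bibitem[GN]{GN} M.L. Gerver, N.S. Nadirashvili, Inverse problem of mechanics at high
energies, {\it Comput. Seismology} {\bf 15}, 118--125 (1983) (Russian).

\bibitem[Jo1]{Jo1} A. Jollivet, On inverse scattering for the multidimensional
relativistic Newton equation at high energies, {\it J. Math. Phys.} {\bf 47}, 062902
(2006); arXiv:math-ph/0502040.

\bibitem[Jo2]{Jo2} A. Jollivet, On inverse scattering in electromagnetic field in
classical relativistic mechanics at high energies, {\it Asymptot. Anal.} {\bf 55},
103--123 (2007); arXiv:math-ph/0506008. Numbers of statements and formulas refer to
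the arXiv text.

\bibitem[Jo3]{Jo3} A. Jollivet, On inverse problems in electromagnetic field in
classical mechanics at fixed energy, arXiv:math-ph/0701008 (2007).

\bibitem[Jo4]{Jo4} A. Jollivet, On inverse scattering at high energies for the
multidimensional relativistic Newton equation in a long range electromagnetic field,
arXiv:1401.0182 (2014).

\bibitem[LL]{LL} L.D. Landau, E.M. Lifshitz, {\it The Classical Theory of Fields},
Pergamon Press, 1971.

\bibitem[Na]{Na} F. Natterer, {\it The Mathematics of Computerized Tomography},
Teubner and Wiley, 1986.

\bibitem[No]{No} R.G. Novikov, Small angle scattering and X-ray transform in classical
mechanics, {\it Ark. Mat.} {\bf 37}, 141--169 (1999).

\bibitem[S]{S} B. Simon, Wave operators for classical particle scattering, {\it Comm.
Math. Phys.} {\bf 23}, 37--48 (1971).

\bibitem[Y]{Y} K. Yajima, Classical scattering for relativistic particles, {\it J. Fac.
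Sci. Univ. Tokyo, Sect. IA} {\bf 29}, 599--611 (1982).

\end{thebibliography}
\end{document}
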